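\documentclass[12pt, twoside]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title{A short proof of the observation estimate\\
for kinetic transport in the diffusive limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the observation estimate of Bardos and Phung for
the neutron transport and Fokker-Planck equations with absorbing boundary
condition. The kinetic equation is compared with its diffusion limit by
means of one test function. The diffusion equation is observed by applying
the divergence theorem to one vector field. The argument also improves the
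statement: the initial data are only in $L^2$, the opacity is only
Lipschitz, and the error is of order $\epsilon^{1/2}$ instead of
$\epsilon^{1/(2p)}$, $p>2$, where $\epsilon$ is the mean free path.
\end{abstract}

\section{Introduction}

This note concerns the observation, at a single time and on a small set, of
a kinetic equation close to its diffusion limit. Let
$\Omega\subset\mathbb{R}^d$, $d\geq2$, be a bounded connected open set of
class $C^2$ with outward unit normal $n$, and let $\omega\subset\Omega$ be
open and nonempty. For $\epsilon\in(0,1]$ and an opacity
$0<c_{min}\leq a(x)\leq c_{max}$, let $f(x,v,t)$ solve
\begin{equation}\label{kin}
\left\{
\begin{array}{ll}
\partial_tf+\dfrac1\epsilon\,v\cdot\nabla f+\dfrac{a}{\epsilon^2}\,Sf=0
&\quad\text{in }\Omega\times\Sph\times(0,+\infty),\\[2mm]
f=0&\quad\text{for }x\in\partial\Omega,\ v\cdot n<0,\\[1mm]
f(\cdot,\cdot,0)=f_0\in L^2(\Omega\times\Sph).&
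\end{array}
\right.
\end{equation}
Functions are real valued, $dv$ is the uniform probability measure on $\Sph$,
and $\langle f\rangle=\int f\,dv$. We write $\|\cdot\|$ for the norm of
$L^2(\Omega)$ or of $L^2(\Omega\times\Sph)$. The scattering operator is either
\begin{itemize}
\item the neutron operator $Sf=f-\langle f\rangle$, or
\item the Fokker-Planck operator $Sf=-\frac1{d-1}\Delta_{\Sph}f$.
\end{itemize}
Both are self-adjoint and satisfy $S1=0$, $Sv_i=v_i$ and
$\langle gSg\rangle\geq\langle|g-\langle g\rangle|^2\rangle$.

As in \cite{BP}, we take the well-posedness of (\ref{kin}) as known. We use
only two basic properties of the solution (see \cite{B},
\cite[Chapter XXI]{DL} and the Appendix). For $T>0$, let $\Sigma_+$ be the
part of $\partial\Omega\times\Sph\times(0,T)$ where $v\cdot n>0$.
\begin{itemize}
\item The energy inequality, which comes from multiplying (\ref{kin}) by $f$:
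\begin{equation}\label{energy}
\|f(T)\|^2+\frac1\epsilon\int_{\Sigma_+}f^2\,v\cdot n
+\frac{2c_{min}}{\epsilon^2}\int_0^T\|f-\langle f\rangle\|^2dt\leq\|f_0\|^2 .
\end{equation}
\item The weak formulation: for every smooth $\Psi(x,v,t)$,
\begin{equation}\label{green}
\begin{split}
\Big[\int_{\Omega\times\Sph}f\Psi\Big]_0^T
&=\int_0^T\!\!\int_{\Omega\times\Sph}f\Big(\partial_t\Psi
+\frac1\epsilon\,v\cdot\nabla\Psi-\frac a{\epsilon^2}\,S\Psi\Big)\\
&\quad-\frac1\epsilon\int_{\Sigma_+}f\Psi\,v\cdot n .
\end{split}
\end{equation}
\end{itemize}

Bardos and Phung \cite[Theorem 1.1]{BP} bounded $\langle f_0\rangle$ by the
restriction of $\langle f\rangle(T)$ to $\omega$, up to an error which
vanishes with $\epsilon$. Their proof has two parts. The first is a
diffusion approximation, obtained from an $H^{-1}$ energy estimate and an
unweighted trace estimate which requires $f_0\in L^{2p}$, $p>2$. The second
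is an observation estimate at one time for parabolic equations. It rests on
a localized frequency function, the geodesic distance and chains of balls.

Other approaches to the second part are available. Phung \cite{P}
reorganized the frequency function method around a Carleman commutator,
still with localization in a general $C^2$ domain. Buffe and Phung \cite{BuP}
removed the localization, for the Neumann Laplacian in a smooth domain, by
coupling a family of Morse weights. One can also go through the
Lebeau-Robbiano spectral inequality \cite{LR}, \cite{JL}. The most direct
proofs of that inequality known to us are those of Boyer, Hubert and
Le Rousseau \cite{BHL} and of Laurent and L\'eautaud \cite[Appendix A]{LL},
which first establish a global elliptic Carleman estimate on a cylinder.

Our treatment of the second part is closest to these last two works. We
borrow the elliptic extension of \cite{JL}, the type of weight used in
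\cite{BHL}, \cite{LL}, and the auxiliary function of Fursikov and Imanuvilov
\cite{FI}. The simplification is that the full Carleman estimate, with its
source term and interior norms, is not needed: the sign of one boundary flux
suffices. We obtain this sign from a single multiplier whose zeroth order
coefficient is constant. The conjugated operator is never squared, and the
whole computation consists of the three identities of Section
\ref{secflux}. It is a stripped-down form of the classical pointwise
Carleman inequalities (see \cite{LRS}, and \cite{BV} for the role of
Rellich's identity).

For the first part we use a perturbed test function in the sense of Evans
\cite{E}. The same first order corrector appears in the work of Egger and
Schlottbom \cite{ES}, Guo and Wu \cite{GW} and Ouyang \cite{O}. Here it is
built on the backward diffusion equation, so that (\ref{green}) becomes an
exact formula for the error. Its boundary term carries the factor $v\cdot n$
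which is already present in (\ref{energy}), and no further trace estimate is
required.

When $\langle f_0\rangle\neq0$, the frequency of the data is measured as in
\cite{BP} by
\[
\mathbb F=\frac{\|\langle f_0\rangle\|^2}
{\|\langle f_0\rangle\|^2_{H^{-1}(\Omega)}} .
\]

\begin{thm}\label{main}
Let $a$ be Lipschitz on $\overline\Omega$. There is $c>0$, depending only on
$(\Omega,\omega,d,a)$, such that for all $f_0\in L^2(\Omega\times\Sph)$ with
$\langle f_0\rangle\neq0$, all $\epsilon\in(0,1]$ and all $T>0$,
\[
\|\langle f_0\rangle\|\leq e^{\sigma}\Big(\|\langle f\rangle(T)\|_{L^2(\omega)}
+\sqrt\epsilon\,\|f_0\|\Big),\qquad
\sigma=c\Big(1+\frac1T+T\mathbb F\Big).
\]
\end{thm}

This contains the main theorem of \cite{BP}, which reads as follows.

\begin{cor}\label{corBP}
Let $a\in C^2(\overline\Omega)$, $p>2$ and $f_0\in L^{2p}(\Omega\times\Sph)$
with $\langle f_0\rangle\neq0$. Put
$\mathbb M_p=\|f_0\|_{L^{2p}}/\|\langle f_0\rangle\|$ and
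$C_p=\big(\frac{p-1}{p-2}\big)^{\frac{p-1}{2p}}\big(\frac1p\big)^{\frac1{2p}}$.
Then for all $T>0$,
\[
\Big(1-\epsilon^{\frac1{2p}}\big(1+T^{\frac{p-1}{2p}}C_p\big)\mathbb M_p\,
e^{\sigma}\Big)\|\langle f_0\rangle\|
\leq e^\sigma\|\langle f\rangle(T)\|_{L^2(\omega)},
\]
where $\sigma=c\big(1+\frac1T+T\mathbb F\big)$ and $c$ depends only on
$(\Omega,\omega,d,a)$.
\end{cor}

Indeed, $\sqrt\epsilon\leq\epsilon^{\frac1{2p}}$ and
$\|f_0\|\leq(1+|\Omega|)^{1/2}\|f_0\|_{L^{2p}}$ by H\"older's inequality.
The constant factor is absorbed by enlarging $c$, and so is the change from
$dv$ to the surface measure. Connectedness is assumed in
\cite[Theorem 4.1]{BP} as well. Without it, data supported in a component
which misses $\omega$ would contradict both statements for small $\epsilon$.

In Section 2 we deduce Theorem \ref{main} from two propositions. The
diffusion approximation is proved in Section 3 and the observation estimate
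in Section 4. The Appendix contains an elementary backward estimate and a
comment on the Fokker-Planck case. Apart from (\ref{energy}) and
(\ref{green}), we rely only on textbook facts such as $H^2$ regularity, the
trace theorem and Sard's theorem.

\section{Proof of Theorem \ref{main}}

From now on, constants depend only on $(\Omega,\omega,d,a)$. Let
\[
L=-\nabla\cdot(\kappa\nabla),\qquad\kappa=\frac1{d\,a},
\]
with Dirichlet boundary condition. Since $\kappa$ is Lipschitz and $\Omega$
is $C^2$, the domain of $L$ is $H^2(\Omega)\cap H_0^1(\Omega)$, and
$\|z\|_{H^2(\Omega)}\leq C\|Lz\|$ on it \cite[Theorem 8.12]{GT}. Let $(e_j)$
be an orthonormal basis of eigenfunctions, with eigenvalues
$0<\lambda_1\leq\lambda_2\leq\cdots$. For $u_0\in L^2(\Omega)$ we write
$u(t)=e^{-tL}u_0$.

\begin{prop}\label{obs}
There are $\chi\in C_0^\infty(\omega)$ with $0\leq\chi\leq1$ and $C_0>0$
such that, for all $u_0\in L^2(\Omega)$, $T>0$ and $\tau\geq C_0$,
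\[
\|u(T)\|^2\leq e^{C_0\tau}\int_\Omega\chi\,u(T)^2dx
+e^{\frac{C_0}T-\tau}\|u_0\|^2 .
\]
\end{prop}

\begin{prop}\label{approx}
Let $u_0=\langle f_0\rangle$. For all $T>0$ and
$\varphi\in H^2(\Omega)\cap H_0^1(\Omega)$,
\[
\Big|\int_\Omega\big(\langle f\rangle(T)-u(T)\big)\varphi\,dx\Big|
\leq C\sqrt\epsilon\,\|f_0\|\,\|L\varphi\| .
\]
\end{prop}

Take $u_0=\langle f_0\rangle$ and $\Lambda=1+\frac1T+T\mathbb F$. Jensen's
inequality gives the backward estimate (see the Appendix)
\begin{equation}\label{back}
\|u(T)\|^2\geq e^{-C_1\Lambda}\|u_0\|^2 .
\end{equation}
Apply Proposition \ref{obs} with $\tau=(C_0+C_1+1)\Lambda$. Its last term is
then at most $e^{-1}e^{-C_1\Lambda}\|u_0\|^2$, and (\ref{back}) yields
\begin{equation}\label{lower}
\|u_0\|^2\leq e^{C\Lambda}\int_\Omega\chi\,u(T)^2dx .
\end{equation}
Next apply Proposition \ref{approx} with $\varphi=\chi u(T)$. This function
is supported in $\omega$, and it satisfies $\|\varphi\|\leq\|u_0\|$ and
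$\|L\varphi\|\leq C\|Lu(T)\|\leq\frac CT\|u_0\|$. Hence
\begin{equation}\label{upper}
\int_\Omega\chi\,u(T)^2dx\leq\Big(\|\langle f\rangle(T)\|_{L^2(\omega)}
+\frac CT\sqrt\epsilon\,\|f_0\|\Big)\|u_0\| .
\end{equation}
Insert (\ref{upper}) in (\ref{lower}), divide by $\|u_0\|$ and use
$\frac1T\leq e^\Lambda$. Theorem \ref{main} follows.

\section{Diffusion approximation by duality}

We prove Proposition \ref{approx}. Set
\[
z(t)=e^{-(T-t)L}\varphi,\qquad b=\frac1a\nabla z,\qquad
\Psi=z+\epsilon\,v\cdot b .
\]
Then $\partial_tz=Lz$, and expanding in eigenfunctions gives
$\int_0^T\|L^{3/2}z\|^2dt\leq\frac12\|L\varphi\|^2$. Each of
$\|\partial_tz\|$, $\|b\|_{H^1(\Omega)}$ and $\|\partial_tb\|$ is at most
$C\|L^{3/2}z\|$. Also $\|b(t)\|\leq C\|L^{1/2}z(t)\|\leq C\|L\varphi\|$.
Therefore, with $C$ independent of $T$,
\begin{equation}\label{zb}
\sup_{[0,T]}\|b\|^2+\int_0^T\Big(\|\partial_tz\|^2+\|b\|_{H^1(\Omega)}^2
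+\|\partial_tb\|^2\Big)dt\leq C\|L\varphi\|^2 .
\end{equation}
In particular $z$ and $b$ belong to $H^1(\Omega\times(0,T))$, so $\Psi$ is
admissible in (\ref{green}) by density.

Since $aS\Psi=\epsilon\,v\cdot\nabla z$, the terms of order $1/\epsilon$
cancel:
\[
r:=\partial_t\Psi+\frac1\epsilon\,v\cdot\nabla\Psi-\frac a{\epsilon^2}S\Psi
=\partial_tz+v\cdot\nabla(v\cdot b)+\epsilon\,v\cdot\partial_tb .
\]
From $\langle v\rangle=0$ and $\langle v_iv_j\rangle=\delta_{ij}/d$ we get
$\langle r\rangle=\partial_tz+\frac1d\nabla\cdot b=\partial_tz-Lz=0$. Thus
$f$ may be replaced by $f-\langle f\rangle$ in the integral against $r$.
Moreover $z=0$ on $\partial\Omega$, and
$\int_\Omega u_0z(0)=\int_\Omega u(T)\varphi$. So (\ref{green}) reads
\[
\begin{split}
\int_\Omega\big(\langle f\rangle(T)-u(T)\big)\varphi
&=\int_0^T\!\!\int_{\Omega\times\Sph}(f-\langle f\rangle)\,r
-\epsilon\Big[\int_{\Omega\times\Sph}f\,v\cdot b\Big]_0^T\\
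&\quad-\int_{\Sigma_+}f\,(v\cdot b)\,v\cdot n .
\end{split}
\]
By the Cauchy-Schwarz inequality, (\ref{energy}) and (\ref{zb}), the first
two terms on the right are bounded by $C\epsilon\|f_0\|\|L\varphi\|$. Using
also the trace theorem in $H^1(\Omega)$, the third is bounded by
\[
\Big(\int_{\Sigma_+}f^2\,v\cdot n\Big)^{1/2}
\|b\|_{L^2(\partial\Omega\times(0,T))}
\leq C\sqrt\epsilon\,\|f_0\|\,\|L\varphi\| .
\]
This proves Proposition \ref{approx}.

\section{Observation of the diffusion equation}

We work in a cylinder $Q=\Omega\times(0,\ell)$ with variables $(x,s)$. The
symbols $D=(\nabla,\partial_s)$ and $\dive$ refer to all $d+1$ variables, and
$A$ is the diagonal matrix $\operatorname{diag}(\kappa,\dots,\kappa,1)$. We
state two lemmas, deduce Proposition \ref{obs}, and then prove the lemmas.

\subsection{Two lemmas}

The first lemma provides the weight.

\begin{lem}\label{weight}
There are $\ell>0$, $\psi\in C^\infty(\overline Q)$ and
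$\chi\in C_0^\infty(\omega)$ with $0\leq\chi\leq1$ such that
\begin{itemize}
\item[(i)] $D\psi\neq0$ on $\overline Q$;
\item[(ii)] $\partial_n\psi\leq0$ on $\partial\Omega\times(0,\ell)$;
\item[(iii)] $\psi\geq0$ and $\partial_s\psi=1-2\chi$ on $\Omega\times\{0\}$;
\item[(iv)] $\psi\leq-1$ on $\Omega\times\{\ell\}$.
\end{itemize}
\end{lem}

Fix such $\ell,\psi,\chi$. For parameters $K,\gamma,\tau\geq1$, put
\[
Y=AD\psi,\qquad m=Y\cdot D\psi,\qquad\Phi=2\tau(e^{\gamma\psi}-1),\qquad
\theta=2\tau\gamma e^{\gamma\psi}.
\]
Then $Y$ and $m$ are Lipschitz, $\min_{\overline Q}m>0$ by (i), and
\begin{equation}\label{dtheta}
D\Phi=\theta D\psi,\qquad D\theta=\gamma\theta D\psi .
\end{equation}
To $U\in H^2(Q)$ we associate
\[
W=e^\Phi U,\qquad E=ADW\cdot DW,\qquad Z=2Y\cdot DW+KW,
\]
and the vector field
\[
J=Z\,ADW+(\theta^2mW^2-E)\,Y .
\]
Its components are sums of products of two $H^1$ functions with Lipschitz
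coefficients, so $J\in W^{1,1}(Q)$.

\begin{lem}\label{flux}
There are $K,\gamma,\tau_0\geq1$, depending only on $A$ and $\psi$, such that
$\dive J\geq0$ almost everywhere in $Q$ whenever $\tau\geq\tau_0$ and
$\dive(ADU)=0$.
\end{lem}

\subsection{Proof of Proposition \ref{obs}}

By density we may assume that $u_0=\sum c_je_j$ is a finite sum. The function
\[
U(x,s)=\sum c_je^{-T\lambda_j}\,
\frac{\sinh(s\sqrt{\lambda_j})}{\sqrt{\lambda_j}}\,e_j(x)
\]
belongs to $H^2(Q)$ and solves $\dive(ADU)=\partial_s^2U-LU=0$. It vanishes on
the side and on the bottom of $Q$, and $\partial_sU(\cdot,0)=u(T)$. Let $\nu$
be the outward unit normal to $Q$. For $\tau\geq\tau_0$, Lemma \ref{flux}
and the divergence theorem give
\begin{equation}\label{sign}
\int_{\partial Q}J\cdot\nu\geq0 .
\end{equation}

On the side and on the bottom we have $W=0$ and $DW=(\partial_\nu W)\nu$.
Hence $Z\,ADW\cdot\nu=2E\,Y\cdot\nu$, that is, $J\cdot\nu=E\,Y\cdot\nu$. By
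(ii) this is nonpositive on the side. By (iii) it equals
$-(1-2\chi)e^{2\Phi}u(T)^2$ on the bottom.

On the top, (iv) gives $\Phi\leq2\tau(e^{-1}-1)\leq-\tau$, and so
$|J|\leq C\tau^2e^{-2\tau}(U^2+|DU|^2)$. The $e_j$ are orthogonal both in
$L^2(\Omega)$ and for the form $\int_\Omega\kappa|\nabla\cdot|^2$, whence
\[
\int_\Omega(U^2+|DU|^2)(x,\ell)\,dx
\leq C\sum c_j^2\,e^{2\ell\sqrt{\lambda_j}-2T\lambda_j}
\leq Ce^{\frac{\ell^2}{2T}}\|u_0\|^2 .
\]
Thus (\ref{sign}) implies
\[
\int_\Omega(1-2\chi)\,e^{2\Phi(x,0)}u(T)^2dx
\leq C\tau^2e^{-2\tau}e^{\frac{\ell^2}{2T}}\|u_0\|^2 .
\]
Since $0\leq\Phi(x,0)\leq C\tau$ by (iii), we obtain
\[
\|u(T)\|^2\leq2e^{C\tau}\int_\Omega\chi\,u(T)^2dx
+C\tau^2e^{-2\tau}e^{\frac{\ell^2}{2T}}\|u_0\|^2 .
\]
For $\tau$ large, $C\tau^2e^{-2\tau}\leq e^{-\tau}$. Proposition \ref{obs}
follows with $C_0$ large enough.

\subsection{Proof of Lemma \ref{weight}}

We first recall the construction, going back to \cite{FI}, of a function
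$\eta\in C^\infty(\mathbb R^d)$ such that $\partial_n\eta<0$ on
$\partial\Omega$ and whose critical points in $\overline\Omega$ are finitely
many and lie in $\omega$.

Mollifying the signed distance to $\partial\Omega$ gives a smooth $\eta_0$
with $\partial_n\eta_0<0$ on $\partial\Omega$. By Sard's theorem,
$\nabla\eta_0$ has arbitrarily small regular values $\xi$. For a small one,
$\eta_1=\eta_0-\xi\cdot x$ still satisfies $\partial_n\eta_1<0$. Its critical
points are nondegenerate, so only finitely many lie in $\overline\Omega$, and
none lies on $\partial\Omega$.

In a connected open set, any point can be sent to any other by a compactly
supported diffeomorphism, because the flows of cut-off constant vector fields
show that all orbits are open. Since $d\geq2$, removing finitely many points
leaves $\Omega$ connected. We can therefore move the critical points into
$\omega$ one at a time, keeping the others fixed. If $h$ is the resulting
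diffeomorphism, compactly supported in $\Omega$, take
$\eta=\eta_1\circ h^{-1}$.

Now choose $\chi\in C_0^\infty(\omega)$, $0\leq\chi\leq1$, equal to $1$ at
these critical points. After multiplying $\eta$ by a large constant and
adding a constant, we have $\eta\geq0$ on $\overline\Omega$ and
$|\nabla\eta|>|\nabla\chi|$ on the compact set
$\{x\in\overline\Omega:\chi(x)\leq\frac12\}$. Define
\[
\psi(x,s)=\eta(x)+s\big(1-2\chi(x)\big)-s^2 .
\]
Properties (ii) and (iii) are clear, and (iv) holds for $\ell$ large. If
$\partial_s\psi=0$ at a point of $\overline Q$, then $2s=1-2\chi$ there. This
forces $\chi\leq\frac12$ and $2s\leq1$, so that
$|\nabla\psi|\geq|\nabla\eta|-|\nabla\chi|>0$. This proves (i).

\subsection{Proof of Lemma \ref{flux}}\label{secflux}

We choose $K$, $\gamma$ and $\tau_0$ in this order, each from one identity.

\medskip
\noindent\emph{Choice of $K$.} In the divergence below, the second
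derivatives of $W$ coming from $DZ\cdot ADW$ cancel those coming from
$Y\cdot DE$. What remains is Rellich's identity:
\begin{equation}\label{id1}
\dive(Z\,ADW-E\,Y)=Z\dive(ADW)+KE+R,
\end{equation}
where, summing over repeated indices,
\[
R=2(ADW)_i\,(\partial_iY_k)\,\partial_kW-Y_k\,(\partial_kA)DW\cdot DW
-E\dive Y .
\]
This is a quadratic form in $DW$ whose coefficients are bounded and depend
only on $A$ and $\psi$. Fix $K$ so that $KE+R\geq0$.

\medskip
\noindent\emph{Choice of $\gamma$.} By (\ref{dtheta}) and
$2Y\cdot DW=Z-KW$,
\begin{equation}\label{id2}
\dive(\theta^2mW^2\,Y)=Z\,\theta^2mW
+\theta^2W^2\big(2\gamma m^2+\dive(mY)-Km\big).
\end{equation}
Since $\min m>0$, we can fix $\gamma$ so that the last bracket is at least
$1$.

\medskip
\noindent\emph{Choice of $\tau_0$.} We have
$ADU=e^{-\Phi}(ADW-\theta W\,Y)$. By (\ref{dtheta}), the equation
$\dive(ADU)=0$ therefore becomes
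\begin{equation}\label{id3}
\dive(ADW)+\theta^2mW=\theta\,(Z+qW),\qquad q=\gamma m+\dive Y-K .
\end{equation}
The function $q$ is bounded and does not depend on $\tau$. Fix $\tau_0$ so
that $\theta\geq q^2/4$ almost everywhere when $\tau\geq\tau_0$.

\medskip
Adding (\ref{id1}) and (\ref{id2}) and using (\ref{id3}), we conclude that
\[
\dive J\geq\theta\,Z(Z+qW)+\theta^2W^2
=\theta\Big(Z+\frac q2W\Big)^2+\theta\Big(\theta-\frac{q^2}4\Big)W^2\geq0 .
\]

\section*{Appendix}

\subsection*{The backward estimate (\ref{back})}

This is a spectral form of the logarithmic convexity argument of \cite{BT}
and \cite[Appendix]{BP}. Write $u_0=\sum c_je_j$ and
$N=\|u_0\|^2/\|L^{-1/2}u_0\|^2$. Since
$\|u_0\|_{H^{-1}(\Omega)}\leq C\|L^{-1/2}u_0\|$, we have $N\leq C\mathbb F$.
The numbers $p_j=Nc_j^2/(\lambda_j\|u_0\|^2)$ satisfy $\sum p_j=1$ and
$\sum p_j\lambda_j=N$. By Jensen's inequality,
\[
\frac{\|u(T)\|^2}{\|u_0\|^2}=\frac1N\sum p_j\lambda_je^{-2T\lambda_j}
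\geq\frac{\lambda_1}N\,e^{-2TN}.
\]
As $N=\frac1T\cdot TN\leq e^{\frac1T+TN}$, the right side is at least
$\lambda_1e^{-\frac1T-3TN}$. This gives (\ref{back}).

\subsection*{Properties (\ref{energy}) and (\ref{green}) in the Fokker-Planck case}

When $S$ is bounded, (\ref{kin}) is a bounded perturbation of free transport,
and both properties follow from the classical Green formula \cite{B},
\cite[Chapter XXI]{DL}. The Fokker-Planck case needs no additional trace
theory. For an integer $k\geq1$, the spectral truncation $S_k=\min(S,k)$ is
bounded and self-adjoint, and it satisfies
$\langle gS_kg\rangle\geq\langle|g-\langle g\rangle|^2\rangle$. The
corresponding solutions $f^k$ thus obey (\ref{energy}) uniformly in $k$, and
$S_k^{1/2}f^k$ is bounded in $L^2$. By (\ref{green}), they are equicontinuous
in time for the weak topology of $L^2(\Omega\times\Sph)$. Along a
subsequence, $f^k(t)$ converges weakly for every $t$, and the outgoing traces
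converge weakly in $L^2(\Sigma_+,v\cdot n)$. Since $S_k\Psi\to S\Psi$ in
$L^2$ for smooth $\Psi$, the limit $f$ satisfies (\ref{green}) and
$S^{1/2}f\in L^2$, so it is the weak solution of (\ref{kin}). It satisfies
(\ref{energy}) by weak lower semicontinuity.

\end{document}
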